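\documentclass[prl,aps,floats]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Point-to-set correlations of a three-dimensional glass model in the sandwich geometry: entropy crisis and breakdown of superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Does the non-exponential decay of the overlap between two amorphous walls signal an entropy crisis, or only the sum of two boundary effects? We answer this question, with proof, for a three-dimensional short-range glass model without quenched disorder. At low temperature the overlap at the centre of an infinite sandwich follows the compressed exponential $\exp[-(d/\xi)^6]$. It then falls abruptly to zero, at the width where the confined system acquires entropy. This width obeys the mosaic law with $\theta=3/2$ and grows as the square of the penetration length of one wall, so superposition fails by an unbounded factor.}

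Simulations of soft spheres show that the overlap $q_c(d)$ at the centre of a sandwich of half-width $d$ becomes non-exponential on cooling~\cite{sand}, as it does in a cavity~\cite{BBCGV}. Krakoviack~\cite{comment} proposed that, except in narrow slits, the data follow from the overlap $q(d)$ at distance $d$ from a single wall, through
\be
q_c(d)-q_0\simeq 2\,[q(d)-q_0], \label{sup}
\ee
where $q_0$ is the overlap of independent configurations. Gradenigo {\it et al.}~\cite{resp} replied that the formula motivating Eq.~\eqref{sup} does not cover the relevant widths, and that the one-dimensional Ising chain offered in its support cannot decide the matter. They continued to favour the Random First-Order Transition (RFOT) theory~\cite{KTW,BB}. Their reply does not show that Eq.~\eqref{sup} actually fails in a three-dimensional short-range system, nor that an entropy crisis actually produces the drop of the overlap in one. We prove both statements. The analytic results known to us concern the Kac limit, treated with replicas~\cite{FM}, one-dimensional models~\cite{oneD}, or two-dimensional plaquette models~\cite{JG,CFMT}.

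We use the eight-spin plaquette model, a strong glass-former~\cite{BRTT}. There is a spin $\sigma_x=\pm1$ at each $x\in\mathbb Z^3$. The cube $y$, with vertices $y+\{0,1\}^3$, is a \emph{defect} ($\tau_y=1$) if the product of its spins is $-1$; otherwise $\tau_y=0$. The energy is the number of defects. In a box with free boundaries, spin configurations correspond one-to-one to the values of the $\tau_y$ and of the spins on three adjacent faces. The defects are therefore independent, with density $p=1/(1+e^{1/T})$. The measures in different boxes are consistent and define the translation-invariant Gibbs state that we use. Its entropy per site is $s(p)=-p\ln p-(1-p)\ln(1-p)$.

The walls are normal to the $(1,1,1)$ direction. Define the height $z(x)=x_1+x_2+x_3$, draw an equilibrium configuration $\sigma$, and freeze its spins at $|z|\ge d$. Let $\sigma'$ be an independent sample given the frozen spins, and let $m$ be the conditional mean of $\sigma_0$. Then
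\[
q_c(d)=\E[\sigma_0\sigma_0']=\E[m^2],\qquad q_0=0 .
\]
Freezing only the spins at $z\le-d$ gives $q(d)$. Set
\[
n=p^{-2/3},\qquad \xi=(3/4)^{1/3}\,n,\qquad \delta=2n^{-1/80}.
\]

\medskip\noindent{\bf Theorem.} {\it (i) For all $T$ and all $d\ge1$,
\be
q(d)=(1-2p)^{d(d+1)(d+2)/3}. \label{one}
\ee
(ii) Let $d_c(T)$ be the half-width at which the entropy of the sandwich sets in, defined in Eq.~\eqref{Dc}. There is a constant $a_0>0$ such that $a_0\xi\le d_c\le1.072\,\xi$ at low $T$. As $T\to0$, uniformly in $d$,
\be
q_c(d)=\begin{cases}\exp[-(d/\xi)^6]+o(1), & d\le(1-\delta)d_c,\\[2pt] o(1), & d\ge(1+\delta)d_c.\end{cases} \label{two}
\ee
(iii) For $d\le(1-\delta)d_c$ the local overlap $m^2$ is bimodal. Up to $o(1)$ errors, it equals $1$ for a fraction $\exp[-(d/\xi)^6]$ of the walls and $0$ for the rest.}
\medskip

The overlap thus drops by more than $0.21$ in a window of vanishing relative width. By Eq.~\eqref{one}, one wall penetrates only to $\lambda=(3/2p)^{1/3}\propto\xi^{1/2}$. At $d=x\xi$ below the drop, Eq.~\eqref{sup} predicts an overlap of at most $2e^{-x^3/2p}$, whereas the true value tends to $e^{-x^6}$.

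In the proof, limits are taken as $n\to\infty$, $C$ denotes absolute constants, and $H$ is the Shannon entropy. ``With high probability'' means with probability $1-o(1)$.

We begin by translating the walls into constraints on the set $E$ of defects. Let $K_x=\{y: y_i<x_i \text{ for all } i\}$. Flipping the octant of spins $\{x: x_i>y_i \text{ for all } i\}$ toggles the cube $y$ and no other. Hence a set $X$ of cubes, bounded below in height, is toggled by flipping the spins $x$ for which $|X\cap K_x|$ is odd.

If $z(y)\ge-d-2$, the octant of $y$ misses the lower wall. The defects at these heights are therefore independent of that wall. Moreover, $\sigma_0$ is a function of the wall times a factor $-1$ for each such defect in $K_0$. Since $K_0$ has $\binom{d+2}{3}$ cubes at these heights, Eq.~\eqref{one} follows.

With two walls, the cubes that contain a mobile spin form a slab of $D=2d+2$ layers, $-d-2\le z(y)\le d-1$. A \emph{line} is a row of $D$ cubes of the slab parallel to one of the three axes. The product of the cube terms along a line reduces to a product of frozen spins, so the walls fix the parity of the number of defects on every line. Call a set \emph{even} if it meets every line in an even number of cubes. If $E'$ is the defect set of $\sigma'$, then $X=E\triangle E'$ is an even subset of the slab, and
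\be
\sigma_0\sigma_0'=(-1)^{|X\cap K_0|}. \label{par}
\ee

Conversely, let $X$ be a finite even subset of the slab. The eight octants around any $x$ contain the same number of points of $X$ modulo 2. If $|X\cap K_x|$ is odd, each octant contains a point of $X$, so $x$ is mobile and lies in the bounding box of $X$. The even subsets of a finite part $\Lambda$ of the slab thus form a group of finite flips of mobile spins. Let $S_\Lambda$ denote the line parities of $E\cap\Lambda$. Conditioning on the orbit of $\sigma$ under this group discloses the walls, and leaves $E\cap\Lambda$ with its law given $S_\Lambda$. By Jensen's inequality,
\be
q_c(d)\le Q_\Lambda(0),\qquad Q_\Lambda(x)=\E\,(-1)^{|(E\triangle E')\cap K_x|}, \label{Q}
\ee
where in $Q_\Lambda$ the sets $E,E'\subset\Lambda$ are independent samples given $S_\Lambda$.

The central step is to show that rearrangements are either minimal or collective. A nonempty even set meets at least two planes $y_3={\rm const}$, in at least four points each. It therefore has at least eight points, with equality only for a \emph{brick} $\{a_1,b_1\}\times\{a_2,b_2\}\times\{a_3,b_3\}$.

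We turn an even set $X$ into a graph by pairing consecutive points on each line, giving colour $i$ to the edges parallel to axis $i$. Every point then has one edge of each colour. We also divide space into cubic cells of side $\lceil2n\rceil$, and call a cell \emph{crowded} if it contains more than $\eta n^{3/2}$ points of $X$.

\medskip\noindent{\bf Lemma.} {\it There is a constant $\eta>0$ such that the following holds for large $n$. In a slab of $D\le2n$ layers, let $E$ and $E'$ each have independent defects of density $p$, with any joint law for which $X=E\triangle E'$ is even. For each cube $y$, the following event has probability at most $n^{-3.2}$: $y\in X$, the component of $y$ is not a brick, and no cell within distance $2n\ln^3n$ of $y$ is crowded.}
\medskip

To prove this, consider the balls $\gamma_r$ around $y$ in the graph. For some $r\le\ln^3n$ we have $|\gamma_{r+1}|\le(1+1/\ln n)|\gamma_r|$, since otherwise a ball would contain more than polynomially many points. Let $\gamma$ be this ball, with its induced edges. It has $w$ points and $b\le3w/\ln n$ dangling half-edges. On the event in question $w\ge9$: either $b>0$ and $w\ge(\ln n)/3$, or $\gamma$ is a whole component other than a brick. Each cell contains at most $\bar w=\min(w,\eta n^{3/2})$ of its points. We now count such graphs.

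Call a maximal two-coloured path or cycle of $\gamma$ a \emph{face}. One coordinate is constant along each face, and these constants determine all the points. Each dangling half-edge ends two paths, so there are $b$ paths. Let $f$ be the number of cycles. Every edge lies on two faces and $\gamma$ is connected, so these cycles satisfy at most one linear relation modulo 2. The cycle space has dimension $(3w-b)/2-w+1$, and therefore
\be
f\le w/2+2. \label{euler}
\ee

Name the colours so that the $\{1,2\}$ and $\{2,3\}$ cycles number at least $2f/3$ together. Cut one edge of colour 3 in each $\{2,3\}$ cycle, and then one edge of colour 1 in each $\{1,2\}$ cycle. The graph stays connected. Choose a spanning tree of what remains. The number $t$ of uncut edges outside this tree satisfies $t\le w/2+1-2f/3$. We can specify $\gamma$ in three stages.
\begin{enumerate}
\item Give the tree rooted at $y$, the type of each half-edge (tree, non-tree, cut or dangling) and the cell of each point. Adjacent points lie in equal or adjacent cells, so there are at most $C^w$ choices.
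\item Give the other end of each of the $t$ non-tree edges, in at most $3\bar w$ ways each. The cut edges are then determined, since each joins the two ends of a known two-coloured path.
\item Give the constant coordinate of each of the $f+b-3$ faces that do not contain $y$, in at most $\lceil2n\rceil$ ways each.
\end{enumerate}
We have $n^b\le e^{3w}$. Also $\bar w\le n^{3/2}$, so $\bar w^{-2f/3}n^f$ is nondecreasing in $f$. Summing over $b$ and $f$ and using Eq.~\eqref{euler}, the number of graphs with $w$ points is at most
\[
C^w\max_f\ \bar w^{\,w/2+1-2f/3}\,n^{f-3}\le C^w\,\bar w^{\,w/6}\,n^{w/2-1}.
\]
A given graph lies in $X$ only if at least half of its points lie in $E$, or at least half lie in $E'$. This has probability at most $2^{w+1}p^{w/2}$, and $p^{w/2}=n^{-3w/4}$. The event of the Lemma thus has probability at most
\[
\frac1n\sum_{w\ge9}\Big[C\big(\bar w/n^{3/2}\big)^{1/6}\Big]^w .
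\]
Choose $\eta<1$ with $C\eta^{1/6}\le1/2$. The terms with $w\le\ln^2n$ contribute $O(n^{-13/4}\ln^3n)$, and the others contribute $O(2^{-\ln^2n})$. This proves the Lemma.

We next define the entropy of the sandwich and locate $d_c$. Let $\cH(\Lambda)=H(E\cap\Lambda\,|\,S_\Lambda)$. Defects are independent, so disclosing those outside a subset $\Lambda'\subset\Lambda$ reduces the problem in $\Lambda$ to the same problem in $\Lambda'$. In particular $\cH$ is superadditive.

Let $S$ denote all the line parities of an infinite slab of $D$ layers, and let $\Lambda_R$ be the part of the slab with $0\le y_1,y_2<R$, where $R\ge D$. The entropy $H(E\cap\Lambda_R|S)$ is subadditive. It exceeds $\cH(\Lambda_R)$ by at most $8RD^2s(p)$, because disclosing $8RD^2$ surrounding cubes makes $S_{\Lambda_R}$ known. Divided by $R^2$, the two entropies thus have a common limit $\Sigma(D)$, and
\be
R^2\Sigma(D)-8RD^2s(p)\le\cH(\Lambda_R)\le R^2\Sigma(D). \label{fs}
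\ee
There are three lines per unit area, each odd with probability at most $pD$. For $D\le2n$ this gives
\be
\Sigma(D)\ge Ds(p)-3s(pD)\ge pD\,\big[\ln(p^2D^3)-2-p\big]. \label{mosaic}
\ee
This is the mosaic balance between a bulk entropy and a cost due to the walls.

In a thin slab the entropy is instead negligible. Let $a=\eta/40$ and $D\le an$, and draw $E,E'$ independently given $S$. The mean number of points of $E\cup E'$ in a cell is at most $\eta n^{3/2}/4$, so by the Chernoff bound a cell is crowded with probability exponentially small in $n^{3/2}$. A cube belongs to $O(n^3)$ bricks, each contained in $X$ with probability $O(p^4)$. The Lemma then gives $\PP(y\in X)=O(n^{-3})$. By Fano's inequality and subadditivity,
\be
\Sigma(D)=O(n^{-2}\ln n)\qquad\text{for } D\le an. \label{thin}
\ee
We define
\be
d_c=D_c/2,\qquad D_c=\min\{D\ge an:\ \Sigma(D)\ge\kappa D^2\},\qquad \kappa=n^{-5/2-1/20}. \label{Dc}
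\ee
At $D_c$ the entropy per defect, $\Sigma/pD$, thus first passes a small level of order $n^{-1/20}$. Eq.~\eqref{mosaic} gives $D_c\le(e^{2/3}+o(1))n<2n$. Since $(e^2/6)^{1/3}<1.072$, the stated bounds on $d_c$ follow. By Eq.~\eqref{thin}, $\Sigma(D)<\kappa D^2$ throughout the range $an/3\le D<D_c$.

Consider now a sandwich with $d\le(1-\delta)d_c$. Put $D=D_c-1$, $D'=2d+2$ and $J=\lceil n^{1/80}\rceil$, so that $D'\le(1-1/J)D-7$. Let $S$ and $S'$ be the line parities of slabs of $D$ and $D'$ layers. We claim that, with one cube $y$ taken from each layer of the narrower slab,
\be
\sum_{\rm layers}H(\tau_y\,|\,S')\le J^3\,\Sigma(D). \label{dil}
\ee
For $y$ in the wider slab, let $\Gamma_y$ be the rest of the coset $y+J\mathbb Z^3$. The chain rule, applied to each of the $J^3$ cosets, gives
\[
\sum_{\rm layers}H(\tau_y\,|\,S,\,E\cap\Gamma_y)\le J^3\,\Sigma(D).
\]
Now delete the planes whose $i$th coordinate is $y_i+kJ$, for $i=1,2,3$ and all $k\ne0$, and close the gaps. These planes contain $\Gamma_y$. Lines remain lines, and heights measured from $y$ are multiplied by $1-1/J$, up to an error smaller than 3.

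Number the layers from 0. Given $0\le j'<D'$, take $y$ in layer $j=\lceil(j'+3)/(1-1/J)\rceil$. What remains after the deletion then contains a slab of $D'$ layers, with $y$ in its layer $j'$. Disclosing all the defects outside this slab can only lower the entropy of $\tau_y$, and turns it into the term $j'$ of Eq.~\eqref{dil}. Distinct $j'$ give distinct $j$, which proves the claim.

Return to the two replicas $\sigma,\sigma'$, and let $\pi$ be the conditional probability of $\tau_y=1$ given the walls. The walls determine $S'$, and $2\pi(1-\pi)\le s(\pi)$, so
\[
\PP(y\in X)=\E[2\pi(1-\pi)]\le H(\tau_y\,|\,S').
\]
By Eq.~\eqref{dil}, a cell contains on average $O(n^4J^3\kappa)=O(n^{3/2-1/80})$ points of $X$. Only $O(\ln^9n)$ cells lie within distance $2n\ln^3n$ of the part of $K_0$ in the slab. By Markov's inequality, with high probability none of them is crowded. Summing the Lemma over the $O(n^3)$ cubes of that part of $K_0$, we find that with high probability every component of $X$ that meets $K_0$ is a brick.

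A brick has an odd number of corners in $K_0$ exactly when $a_i<0\le b_i$ for all $i$. We call such a brick \emph{central}; the slab contains $\binom{d+2}{3}^2$ of them. Call a central brick \emph{loose} if exactly four of its corners are in $E$, and these four do not form one of its sides. There are $70-6=64$ such patterns. The number $W$ of loose bricks therefore has mean
\[
\mu=64\binom{d+2}{3}^2p^4(1-p)^4=(d/\xi)^6+o(1).
\]
The probability that some central brick has five or more defects, in either replica, is $O(n^6p^5)=o(1)$. The probability that a side of some central brick consists of four defects is $O(n^5p^4)=o(1)$. Outside these events, every central brick contained in $X$ is loose. Eq.~\eqref{par} then gives
\be
\E[\sigma_0m;\,W=0]=\E[\sigma_0\sigma_0';\,W=0]=\PP(W=0)-o(1). \label{W0}
\ee

Two distinct central bricks with a common corner share 3, 4 or 5 of their six coordinates. If both are loose, they share at most 1, 2 or 3 defects, respectively. The mean number of such loose pairs is thus
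\[
b_2=O(n^9p^7+n^8p^6+n^7p^5)=O(n^{-1/2}).
\]
Bricks without common corners are independent. The Chen--Stein bound~\cite{AGG} states that $|\PP(W=0)-e^{-\mu}|\le b_1+b_2$, where $b_1$ sums the products of the individual probabilities over intersecting pairs. Here $b_1=O(n^9p^8)=o(1)$, so $\PP(W=0)=e^{-\mu}+o(1)$.

It remains to treat $W\ge1$. Flipping the spins inside a loose brick reverses $\sigma_0$, but preserves the energy, the walls and the looseness of that brick. Order the bricks, and let $G$ be the event that $W\ge1$ and that flipping the first loose brick leaves the list of loose bricks unchanged. This flip is a measure-preserving involution of $G$, so $\E[\sigma_0m;G]=0$. The list can change only if an intersecting brick is loose before or after the flip, so $\PP(W\ge1)-\PP(G)\le2b_2$. Together with Eq.~\eqref{W0}, this gives
\[
q_c(d)=\E[\sigma_0m]=e^{-\mu}+o(1),
\]
which is the first line of Eq.~\eqref{two}. Eq.~\eqref{W0} also forces $m^2\to1$ in probability on $\{W=0\}$. Since $\E[m^2]=\PP(W=0)+o(1)$, we have $m^2\to0$ on the complement. This proves (iii).

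We turn to widths above $d_c$, where we must show that a small entropy is enough to randomize the central spin. Take $D=D_c$, $R=\lceil n^{11/10}\rceil$, $\ell=\lceil n^{9/10}\rceil$ and $\Lambda=\Lambda_R$. Split $\Lambda$ into a lower part $\Lambda^-$ of $\lfloor D/2\rfloor$ layers and an upper part $\Lambda^+$ of $\lceil D/2\rceil$ layers. By Eqs.~\eqref{fs} and~\eqref{Dc}, and since $s(p)/R=o(\kappa)$,
\[
H(S_{\Lambda^-}|S_\Lambda)=\cH(\Lambda)-\cH(\Lambda^-)-\cH(\Lambda^+)\ge\tfrac14R^2\kappa D^2 .
\]
Divide the lines that meet $\Lambda$ into $O(R^2/\ell^2)$ bundles of $\ell\times\ell$ parallel lines. By subadditivity, the parities in $\Lambda^-$ of some bundle have entropy at least $2c\,n^{5/4}$ given $S_\Lambda$, for a constant $c>0$.

Permute the axes and translate, so that $\Lambda^-=\Lambda\cap\{z<0\}$ and this bundle is parallel to axis 3, with $y_1,y_2\in I=\{0,\dots,\ell-1\}$. Let $\hat\Lambda$ be the union of the images of $\Lambda$ under all permutations of the values $y_1\in I$ and of the values $y_2\in I$. It has $O(R^2n)$ cubes, all with $|z|\le D/2+2\ell+1$.

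For $u,v\in I$, let $M_{uv}$ be the parity of the number of defects of $\hat\Lambda$ with $y_1=u$, $y_2=v$ and $y_3<0$. Passing from $\Lambda$ to $\hat\Lambda$ cannot decrease the conditional entropy. Replacing the condition $z<0$ by $y_3<0$ involves at most $2\ell^3$ cubes, whose entropy is $O(n^{6/5}\ln n)$. Hence
\[
H(M\,|\,S_{\hat\Lambda})\ge c\,n^{5/4}.
\]

This entropy is the mean of $\iota=\ln\PP(S_{\hat\Lambda})-\ln\PP(M,S_{\hat\Lambda})$, with the probabilities evaluated at the values that occur. Both $M$ and $S_{\hat\Lambda}$ are linear in the $\tau_y$ modulo 2. Toggling one cube thus changes each logarithm by at most $\ln(1/p)$. The Efron--Stein inequality~\cite{ES} gives
\[
{\rm Var}\,\iota\le4p\,|\hat\Lambda|\ln^2(1/p)=O(n^{17/10}\ln^2n),
\]
so that $\iota\ge\frac c2n^{5/4}$ with high probability.

Let $M'$ be the matrix of a second sample $E'$, drawn independently given $S_{\hat\Lambda}$. At most $2^{2k\ell}$ binary $\ell\times\ell$ matrices have rank at most $k$ modulo 2. For $k=\lfloor n^{3/10}\rfloor$ we therefore obtain
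\be
\PP\big({\rm rank}(M+M')\le k\big)\le o(1)+2^{2k\ell}\exp\big(-\tfrac c2n^{5/4}\big)=o(1). \label{rank}
\ee

For $A,B\subset I$, let $K(A,B)$ be the set of cubes with $y_1<0$ or $y_1\in A$, with $y_2<0$ or $y_2\in B$, and with $y_3<0$. The permutations above map it to $K_x$, where $x=(|A|,|B|,0)$. They preserve $\hat\Lambda$ and its lines, and hence the law of $(E,E')$. Thus
\[
Q_{\hat\Lambda}(x)=\E\,(-1)^{|(E\triangle E')\cap K(A,B)|}.
\]
Modulo 2, the exponent is $\sum_{u\in A,\,v\in B}(M+M')_{uv}$ plus affine functions of the indicator vectors $1_A$ and $1_B$. Choose $A$ and $B$ uniformly at random. The average over $A$ vanishes unless $(M+M')1_B$ equals one prescribed vector, which has probability at most $2^{-{\rm rank}(M+M')}$. By Eq.~\eqref{rank}, some $x=(i,j,0)$ with $0\le i,j\le\ell$ has $Q_{\hat\Lambda}(x)=o(1)$.

For every $d\ge d_c+4\ell+2$, the slab of the sandwich centred at this $x$ contains $\hat\Lambda$. Eq.~\eqref{Q} then gives $q_c(d)=o(1)$. Since $4\ell+2\le\delta d_c$ for large $n$, the Theorem is proved.

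Several ingredients have precedents. Jack and Garrahan~\cite{JG} introduced the line-parity description of frozen boundaries, and the associated droplet entropy, for the square plaquette model. There the cavity overlap is a smooth function that decays on the scale of the bulk four-spin correlation. Chleboun {\it et al.}~\cite{CFMT} proved bounds, in two dimensions, on a different length that is not the one measured by overlaps. Recovering the defects from the walls is a problem of discrete tomography~\cite{PS}. For the related problem of recovering random triples from their pairs, Bresler {\it et al.}~\cite{BGPY} found the threshold exponent that corresponds to our $p\sim d^{-3/2}$. Our argument works at that exponent, in a laterally infinite system, and controls a spin that depends on a diverging number of defects. The chain-rule step behind Eq.~\eqref{dil} is in the spirit of the pinning lemma of Ref.~\cite{Mont}.

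The Theorem bears on the debate in three ways. First, superposition is not a general property of wide slits: it fails here at widths arbitrarily large compared with $\lambda$. The deviation also has the opposite sign to that of the Ising chain of Ref.~\cite{comment}, where $q_c<2q$ at every width. Second, $Ts\sim p$ as $T\to0$, so $d_c$ is of order $(Ts)^{-2/3}$. This is the mosaic law $(Ts)^{-1/(3-\theta)}$ with the value $\theta=3/2$ of Ref.~\cite{KTW}, although here the exponent comes from the width dependence of the wall term in Eq.~\eqref{mosaic}. Third, the compressed exponential, and a bimodal overlap such as that observed in cavities~\cite{BCY}, already appear below $d_c$, where they are due to a few energy-neutral flips. In this model the signature of the entropy crisis is the abrupt drop.

The result has definite limits. It is asymptotic as $T\to0$, in a model whose Kauzmann temperature is zero. It does not assert a singularity at fixed $T$, which is not expected in a three-dimensional sandwich~\cite{CB}. We have not shown that $d_c/\xi$ converges, and the constant $a_0$ is small. Finally, the single-wall decay of Eq.~\eqref{one} is not the simple exponential found for soft spheres, and a lattice model cannot decide how those particular data should be read.

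In conclusion, there is a three-dimensional short-range glass model in which the non-exponential point-to-set correlation can be derived from the Hamiltonian. Two walls freeze the system over distances that neither wall reaches alone, and this amorphous order ends abruptly at the width where the confined system acquires entropy, as the RFOT scenario proposes.

\end{document}
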